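# The exact topological complexity of planar polygon spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis proved that the space of isometry classes of planar $n$-gons with side lengths $(1,\dots,1,n-2k)$, where $2<2k<n$, has topological complexity $2n-6$ or $2n-5$. We prove that the value is always $2n-5$. The same holds for every generic choice of side lengths, apart from the two classical cases in which the space is a real projective space or a torus. We also determine all sequential topological complexities of these spaces. The same argument shows that the $m$-dimensional Klein bottle has topological complexity $2m+1$.

## 1. Introduction

Let $X$ be path connected and let $s\ge2$. The sequential topological complexity $\mathrm{TC}_s(X)$ is the least number of open sets covering $X^s$ over each of which the map
$$X^{[0,1]}\to X^s,\qquad \alpha\mapsto\big(\alpha(0),\alpha(\tfrac1{s-1}),\dots,\alpha(1)\big)$$
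has a continuous section [F, R]. Farber's topological complexity is $\mathrm{TC}=\mathrm{TC}_2$. As in [D1], we use the unreduced convention. For a closed connected smooth $m$-manifold, the standard dimension bound is
$$\mathrm{TC}_s(X)\le \mathrm{cat}(X^s)\le sm+1. \tag{1}$$

Let $n\ge4$, and let $\ell=(\ell_1,\dots,\ell_n)$ satisfy $0<\ell_1\le\dots\le\ell_n<\ell_1+\dots+\ell_{n-1}$. The space of isometry classes of planar polygons with these side lengths is
$$\overline M(\ell)=\Big\{z\in (S^1)^n:\ \sum_j\ell_jz_j=0\Big\}\Big/O(2).$$
A subset $S\subset[n]=\{1,\dots,n\}$ is *short* if $\sum_{j\in S}\ell_j<\sum_{j\notin S}\ell_j$, and *long* if its complement is short. The vector $\ell$ is *generic* if every subset is short or long. In that case $\overline M(\ell)$ is a closed connected $(n-3)$-manifold [HK, p. 314], so $\mathrm{TC}(\overline M(\ell))\le 2n-5$. Put
$$\mathcal K(\ell)=\{S\subset[n-1]:\ S\cup\{n\}\text{ is short}\}.$$
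We write $\overline M_{n,r}$ for the space with one side of length $r$ and $n-1$ sides of length $1$.

### Previous results

Davis [D1] proved that
$$2n-6\le \mathrm{TC}(\overline M_{n,n-2k})\le 2n-5\qquad(2<2k<n).$$
He also showed that the mod 2 zero-divisor cup length is exactly $2n-7$, so it cannot decide between the two values.

In [D2, D3] he extended the lower bound $2n-6$ to many other length vectors. In particular, it holds if the largest member of $\mathcal K(\ell)$ has size $p>0$ and $n\ge p+2^{\lfloor\log_2p\rfloor}+3$. For some vectors, including two types of heptagon and two types of octagon, those papers leave even this bound open.

The exact value was known for connected sums of at least two real projective spaces. This is due to Dranishnikov [Dr1] and Cohen–Vandembroucq [CV1] for surfaces, to Cohen–Vandembroucq [CV2] in higher dimensions, and to Aguilar-Guzmán–González [AG] for $s\ge3$. By Hausmann's descriptions [H], these results cover $p=1$, and hence $k=2$ in Davis's family. Bounds on $\mathrm{TC}_s$ for some further polygon spaces appear in [DDS].

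### New results

**Theorem A.** *Let $\ell$ be generic, and suppose that $\{1,n\}$ and $\{n-2,n-1\}$ are both short. Then*
$$\mathrm{TC}(\overline M(\ell))=2n-5.$$
*More generally, $\mathrm{TC}_s(\overline M(\ell))=s(n-3)+1$ for every $s\ge2$.*

The hypothesis excludes exactly two well-known cases (see [H] or [D3, §1]).

* If $\{n-2,n-1\}$ is long, then $\overline M(\ell)$ is the torus $T^{n-3}$, and $\mathrm{TC}=n-2$.
* If $\{1,n\}$ is long, then $\overline M(\ell)$ is $\mathbb{RP}^{n-3}$. Computing $\mathrm{TC}$ is then the immersion problem for projective spaces, and $\mathrm{TC}\le 2n-6$ [FTY].

Thus **a generic planar polygon space has topological complexity $2n-5$ if and only if it is neither a torus nor a real projective space.** In particular, the gap in the main theorem of [D1] is closed.

**Corollary B.** *If $n\ge5$, $0<r<n-3$, and $n-r$ is not an odd integer, then $\mathrm{TC}(\overline M_{n,r})=2n-5$. In particular, $\mathrm{TC}(\overline M_{n,n-2k})=2n-5$ whenever $2<2k<n$.*

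Davis [D4] introduced the $m$-dimensional Klein bottle
$$K_m=(T^{m-1}\times S^1)/\big((z,y)\sim(\bar z,-y)\big).$$
Its topological complexity for $m\ge3$ was left open in [D4] and [DR].

**Theorem C.** *For $m\ge2$ and $s\ge2$ we have $\mathrm{TC}_s(K_m)=sm+1$. The same holds for $(T^d\times S^{m-d})/\big((z,y)\sim(\bar z,-y)\big)$ whenever $1\le d\le m-1$.*

A smaller upper bound for $\mathrm{TC}(K_m)$, $m\ge3$, is asserted in [DS, Theorem 3.1]. In Section 6 we show, independently of our main argument, that the open covers needed for its proof do not exist.

### Method

A polygon space $X$ carries a natural principal bundle with group $\Gamma=\mathbb Z^d\rtimes\{\pm1\}$. We exhibit an ideal in $H^*(\Gamma\times\Gamma;\mathbb F_2)$ with the following property: if an element of degree $N$ pulls back nontrivially to $X\times X$, then $\mathrm{TC}(X)>N$. A cobordism from $X$ to a union of projective spaces then shows that the top class of $X\times X$ comes from this ideal.

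The first step is a weight estimate in the sense of Farber–Grant [FG]. It uses Schwarz's joins [S], in the equivariant form of Farber–Grant–Lupton–Oprea [FGLO]. The idea of bounding $\mathrm{TC}$ through centralizers appears in work of Farber–Mescher [FM], Dranishnikov [Dr2] and Li [L]. Minowa [M] combines it with passage to a quotient group. The second step is a fixed point argument in the style of Conner–Floyd [CF], applied to the robot arm function studied in [FS].

Unless stated otherwise, cohomology has coefficients in $\mathbb F_2$.

## 2. Algebraic preliminaries

### The group $\Gamma$

Fix $d\ge1$. Let $\Gamma$ be the group of transformations
$$\gamma(x)=\varepsilon x+v,\qquad \varepsilon=\pm1,\quad v\in\mathbb Z^d,$$
of $\mathbb R^d$. Let $A\cong\mathbb Z^d$ be the subgroup of translations. It has index two, and every element outside $A$ is an involution. Define classes in $H^1(\Gamma)=\mathrm{Hom}(\Gamma,\mathbb F_2)$ by
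$$(-1)^{R(\gamma)}=\varepsilon,\qquad V_i(\gamma)=v_i \bmod 2\quad(1\le i\le d).$$

**Lemma 1.**

(a) *The centralizer of a nontrivial element of $A$ is $A$. The centralizer of $\tau\notin A$ is $\langle\tau\rangle=\{1,\tau\}$.*

(b) *$V_i(R+V_i)=0$ in $H^2(\Gamma)$.*

*Proof.* (a) Conjugation by an element outside $A$ sends translation by $v$ to translation by $-v$. This gives the first claim. The involution $\tau(x)=v-x$ has the unique fixed point $v/2$, so its centralizer fixes $v/2$. The centralizer therefore meets $A$ trivially and has order at most two.

(b) Both classes are pulled back along projection to the $i$-th coordinate, so we may assume $d=1$. Then $\Gamma$ is the free product of the two groups of order two generated by $x\mapsto-x$ and $x\mapsto1-x$. Restriction to the two free factors is jointly injective on $H^2(\Gamma)$. The class $V_1$ vanishes on the first factor, and $R+V_1$ vanishes on the second. ∎

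Put $G=\Gamma\times\Gamma$. Using cross products, define
$$\rho=R\times1+1\times R\in H^1(G),\qquad \theta_i=V_i\times(R+V_i)\in H^2(G).$$
Let $\mathcal I\subset H^*(G)$ be the ideal generated by $\rho\theta_1,\dots,\rho\theta_d$.

We regard $\Gamma$ as a discrete $G$-set by
$$(g,h)\cdot\gamma=g\gamma h^{-1}.$$
This action is transitive. The stabilizer of $1$ is the diagonal subgroup $\Delta\cong\Gamma$.

### Equivariant cohomology

For a $G$-space $Y$, write $H_G^*(Y)=H^*(EG\times_GY)$. We say that $c\in H^*(G)$ *vanishes on $Y$* if its image in $H_G^*(Y)$ is zero. The classes vanishing on $Y$ form an ideal. We use four standard facts.

**(E1)** If there is a $G$-map $Y\to Y'$ and $c$ vanishes on $Y'$, then $c$ vanishes on $Y$.

**(E2)** For a subgroup $H$, the map $H^*(G)\to H_G^*(G/H)=H^*(H)$ is restriction. For a principal $G$-bundle $P\to Y$, the map $H^*(G)\to H_G^*(P)=H^*(Y)$ is pullback along the classifying map.

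**(E3)** Suppose a $G$-CW complex is the union of invariant subcomplexes $Y_1$ and $Y_2$. If $c_1$ vanishes on $Y_1$ and $c_2$ vanishes on $Y_2$, then $c_1c_2$ vanishes on $Y_1\cup Y_2$.

**(E4)** Let $(Y,Y')$ be a $G$-CW pair in which every cell outside $Y'$ has trivial stabilizer and dimension less than $N$. Then a class of degree $N$ that vanishes on $Y'$ vanishes on $Y$.

Fact (E3) follows from the relative cup product. For (E4), filter $Y$ by skeleta relative to $Y'$. Each orbit of $j$-cells contributes
$$H_G^*(G\times D^j,G\times S^{j-1})=H^*(D^j,S^{j-1}),$$
which is concentrated in degree $j<N$. Hence $H_G^N(Y,Y')=0$, and $H^N_G(Y)\to H^N_G(Y')$ is injective.

## 3. A lower bound for topological complexity

Let $B$ be the complete bipartite graph with vertex set $\Gamma$ and parts $A$ and $\Gamma\setminus A$. The action of $G$ on $\Gamma$ permutes the two parts, so $G$ acts simplicially on $B$.

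**Lemma 2.** *Each $\theta_i$ vanishes on $B$.*

*Proof.* Let $B_0\subset B$ be the complement of the edge midpoints, and let $B_1\subset B$ be the complement of the vertices. These invariant open sets cover $B$. Up to equivariant homotopy equivalence, $B_0$ is the discrete set of vertices, $B_1$ is the set of unoriented edges, and $B_0\cap B_1$ is the set of half-edges.

The vertex set is $G/\Delta$. The restriction of $\theta_i$ to $\Delta$ is $V_i(R+V_i)$, which is zero by Lemma 1(b). So $\theta_i$ vanishes on $B_0$.

Every orbit of edges contains an edge $\{1,\tau\}$ with $\tau\notin A$. By Lemma 1(a), the subgroup fixing both endpoints is $\langle(\tau,\tau)\rangle$. The element $(\tau,1)$ interchanges the endpoints. Hence the stabilizer of the unoriented edge is $\langle\tau\rangle\times\langle\tau\rangle$. The half-edges belonging to this orbit of edges form a single orbit, with stabilizer $\langle(\tau,\tau)\rangle$.

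Since $R(\tau)=1$, one of $V_i$ and $R+V_i$ restricts to zero on $\langle\tau\rangle$. Thus $\theta_i$ restricts to zero on $\langle\tau\rangle\times\langle\tau\rangle$. So $\theta_i$ vanishes on $B_1$.

The map $H^1_G(B_1)\to H_G^1(B_0\cap B_1)$ is the product, over the orbits of edges, of the restriction maps
$$H^1(\langle\tau\rangle\times\langle\tau\rangle)\to H^1(\langle(\tau,\tau)\rangle).$$
Each of these is surjective. The Mayer–Vietoris sequence therefore shows that
$$H_G^2(B)\to H_G^2(B_0)\oplus H_G^2(B_1)$$
is injective. The lemma follows. ∎

Let $J_N$ be the $N$-fold join of the discrete set $\Gamma$. Explicitly, $J_N$ is the simplicial complex with vertex set $[N]\times\Gamma$ whose simplices are the sets of vertices with distinct first coordinates. It has dimension $N-1$. We call $\gamma$ the *label* of the vertex $(j,\gamma)$.

The group $G$ acts on the labels. It preserves first coordinates, so an element that stabilizes a simplex fixes that simplex pointwise. Thus $J_N$ is a $G$-CW complex.

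**Proposition 3.** *Every $u\in\mathcal I$ of degree $N$ vanishes on $J_N$.*

*Proof.* Define two invariant subcomplexes of $J_N$:

* $J'$ consists of the simplices whose labels all lie in one coset of $A$.
* $J''$ consists of the simplices whose set of labels has at most one element in each coset of $A$. Different vertices may carry the same label.

We claim that every simplex with nontrivial stabilizer lies in $J'\cup J''$. Suppose $(g,h)\ne(1,1)$ fixes a simplex with label set $L$, and choose $\gamma_0\in L$. For every $\gamma\in L$ we have
$$\gamma h\gamma^{-1}=g=\gamma_0h\gamma_0^{-1}.$$
Hence $h\ne1$, and $\gamma_0^{-1}\gamma$ commutes with $h$. Now apply Lemma 1(a). If $h\in A$, then $L\subset\gamma_0A$, and the simplex lies in $J'$. If $h\notin A$, then $L\subset\{\gamma_0,\gamma_0h\}$, and the simplex lies in $J''$. This proves the claim.

Recording the coset of the labels gives a $G$-map $J'\to\Gamma/A\cong G/\ker\rho$. By (E1) and (E2), $\rho$ vanishes on $J'$.

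Sending each vertex to its label gives a simplicial $G$-map $J''\to B$. By (E1) and Lemma 2, each $\theta_i$ vanishes on $J''$.

By (E3), each $\rho\theta_i$ vanishes on $J'\cup J''$, and therefore so does $u$. All remaining simplices have trivial stabilizer and dimension less than $N$. By (E4), $u$ vanishes on $J_N$. ∎

**Theorem 4.** *Let $X$ be a connected manifold with a principal $\Gamma$-bundle $\widetilde X\to X$. Let $u\in\mathcal I$ have degree $N$, and let $u_X\in H^N(X\times X)$ be its pullback along the classifying map of $\widetilde X\times\widetilde X$.*

*Let $Y$ be a manifold and $q=(q_1,q_2):Y\to X\times X$ a continuous map. If $Y$ is covered by $N$ open sets on each of which $q_1$ is homotopic to $q_2$, then $q^*u_X=0$.*

*In particular, if $u_X\neq0$, then $\mathrm{TC}(X)\ge N+1$.*

*Proof.* Let $\Gamma$ act on $\widetilde X$ on the left. Let $P=q^*(\widetilde X\times\widetilde X)$, a principal $G$-bundle over $Y$. Its points are the triples $\xi=(y,\tilde x_1,\tilde x_2)$ with $\tilde x_1$ over $q_1(y)$ and $\tilde x_2$ over $q_2(y)$.

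Let $U_1,\dots,U_N$ be the open sets, and choose on each a homotopy from $q_1$ to $q_2$. For $y\in U_j$, the homotopy gives a path from $q_1(y)$ to $q_2(y)$. Its lift starting at $\tilde x_1$ ends at $\lambda_j(\xi)\tilde x_2$ for a unique $\lambda_j(\xi)\in\Gamma$. By the covering homotopy property, the function
$$\lambda_j:P|_{U_j}\to\Gamma$$
is locally constant. The lift starting at $g\tilde x_1$ ends at
$$g\lambda_j(\xi)\tilde x_2=\big(g\lambda_j(\xi)h^{-1}\big)(h\tilde x_2),$$
so $\lambda_j$ is a $G$-map.

Choose a partition of unity $\varphi_1,\dots,\varphi_N$ on $Y$ with $\operatorname{supp}\varphi_j\subset U_j$. In barycentric coordinates, define
$$P\to J_N,\qquad \xi\mapsto\sum_{j:\,y\in U_j}\varphi_j(y)\,\big(j,\lambda_j(\xi)\big).$$
This map is equivariant. It is continuous because locally it takes values in a single closed simplex, with continuous coordinates. By Proposition 3 and (E1), $u$ vanishes on $P$. By (E2), this says that $q^*u_X=0$.

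For the last assertion, take $q$ to be the identity of $X\times X$. A local section of the path fibration is a homotopy between the two projections. ∎

## 4. Manifolds with maximal topological complexity

For $S\subset[d]$, let $z_S\in T^d$ be the point with coordinates $-1$ on $S$ and $+1$ elsewhere. These points are the fixed points of complex conjugation on $T^d$.

**Theorem 5.** *Let $W$ be a compact smooth $(m+1)$-manifold with a smooth involution $\sigma$ whose fixed set is finite and disjoint from $\partial W$. Suppose that $X=\partial W/\sigma$ is connected. Let $f:W\to T^d$ be a continuous map with $f\circ\sigma=\bar f$. Suppose that $f$ maps the fixed set bijectively onto $\{z_S:S\in\mathcal K\}$, where*

1. *$\mathcal K$ has at least two members, and*
2. *$|S|\le m-1$ for every $S\in\mathcal K$.*

*Then $\mathrm{TC}_s(X)=sm+1$ for every $s\ge2$.*

*Proof.* **Step 1: a principal $\Gamma$-bundle.** Choose disjoint invariant closed balls $D_S$, $S\in\mathcal K$, in the interior of $W$. We take $D_S$ to be centred at the fixed point over $z_S$, with coordinates in which $\sigma$ is $w\mapsto-w$. This is possible because the fixed points are isolated.

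Let $W_0$ be the complement of the interiors of these balls. Then $\sigma$ acts freely on $W_0$, and $Q=W_0/\sigma$ is a compact manifold with
$$\partial Q=X\sqcup\bigsqcup_{S\in\mathcal K}P_S,\qquad P_S=\partial D_S/\sigma\cong\mathbb{RP}^m.$$

Let $\mathbf e:\mathbb R^d\to T^d$ be the covering $\mathbf e(x)_j=\exp(2\pi\sqrt{-1}\,x_j)$. Put
$$\widetilde Q=\{(w,x)\in W_0\times\mathbb R^d:\ f(w)=\mathbf e(x)\},\qquad \gamma\cdot(w,x)=(\sigma^{R(\gamma)}w,\gamma(x)).$$
The composite $\widetilde Q\to W_0\to Q$ is a covering, and $\Gamma$ acts simply transitively on its fibres. So it is a principal $\Gamma$-bundle. We use it to pull back classes of $H^*(\Gamma)$ to $Q$ and to its boundary components, keeping the same names.

**Step 2: evaluation on $[X]$.** Let $e_S\in\mathbb Z^d$ be the indicator vector of $S$. Define $\tau_S\in\Gamma$ by $\tau_S(x)=e_S-x$. We claim that for all $c_1,\dots,c_m\in H^1(\Gamma)$,
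$$\langle c_1\cdots c_m,[X]\rangle=\sum_{S\in\mathcal K}c_1(\tau_S)\cdots c_m(\tau_S)\quad\text{in }\mathbb F_2. \tag{2}$$

Lift $f|_{D_S}$ to $\tilde f:D_S\to\mathbb R^d$, sending the centre to $e_S/2$. The maps $\tilde f\circ\sigma$ and $\tau_S\circ\tilde f$ both lift $\bar f$ and agree at the centre. Hence they are equal.

The map $\partial D_S\to\widetilde Q$, $w\mapsto(w,\tilde f(w))$, therefore intertwines $\sigma$ and $\tau_S$. So the bundle over $P_S$ is induced from $S^m\to\mathbb{RP}^m$ by the homomorphism $\mathbb Z/2\to\Gamma$ sending the generator to $\tau_S$. Consequently, $c\in H^1(\Gamma)$ pulls back to $c(\tau_S)\,t$ on $P_S$, where $t$ generates $H^1(\mathbb{RP}^m)$.

Now $\langle t^m,[\mathbb{RP}^m]\rangle=1$, and $[X]=\sum_S[P_S]$ in $H_m(Q;\mathbb F_2)$. This proves (2).

**Step 3: the top class of $X\times X$ comes from $\mathcal I$.** By hypothesis 1, some index $i$ belongs to at least one member of $\mathcal K$ but not to all of them. Choose $S_1$ maximal under inclusion among the members containing $i$. Choose $S_0$ maximal among the members not containing $i$. Write $V_S=\prod_{j\in S}V_j$, and put
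$$a=R^{m-1-|S_1|}\,V_{S_1}\in H^{m-1}(\Gamma),\qquad b=R^{m-1-|S_0|}\,(R+V_i)\,V_{S_0}\in H^m(\Gamma).$$
The exponents are nonnegative by hypothesis 2.

We have $R(\tau_S)=1$, and $V_j(\tau_S)=1$ exactly when $j\in S$. By (2) and maximality,
$$\langle Ra,[X]\rangle=\#\{S\in\mathcal K: S\supset S_1\}=1,$$
$$\langle b,[X]\rangle=\#\{S\in\mathcal K:S\supset S_0,\ i\notin S\}=1.$$
Thus $Ra$ and $b$ both pull back to the generator $\mu$ of $H^m(X)$.

Let $u=\rho\cdot(a\times b)\in H^{2m}(G)$. Since $V_i$ divides $a$ and $R+V_i$ divides $b$, the class $u$ is a multiple of $\rho\theta_i$. So $u\in\mathcal I$. On $X$ we have $Rb=0$ for dimensional reasons. Therefore
$$u_X=Ra\times b+a\times Rb=\mu\times\mu\ne0. \tag{3}$$
Theorem 4 and (1) now give $\mathrm{TC}(X)=2m+1$.

**Step 4: the case $s\ge3$.** Suppose that $X^s$ is covered by open sets $U_1,\dots,U_{sm}$, each admitting a section of the evaluation map. On each of these sets the projections $p_1,\dots,p_s:X^s\to X$ are mutually homotopic. By (3) and Theorem 4, applied with $q=(p_1,p_2)$, the class $p_1^*\mu\cdot p_2^*\mu$ restricts to zero on $U_1\cup\dots\cup U_{2m}$.

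By Step 3, we can write $\mu=c_1\cdots c_m$ with each $c_k\in H^1(X)$. Each of the $(s-2)m$ classes
$$p_j^*c_k+p_1^*c_k\qquad(3\le j\le s,\ 1\le k\le m)$$
restricts to zero on every set of the cover. Assign one of these classes to each of the remaining $(s-2)m$ sets. The relative cup product gives
$$p_1^*\mu\cdot p_2^*\mu\cdot\prod_{j=3}^s\prod_{k=1}^m(p_j^*c_k+p_1^*c_k)=0\quad\text{in }H^{sm}(X^s).$$
But $\mu c_k=0$, so the left side equals $\mu\times\dots\times\mu\neq0$. This contradiction shows that $\mathrm{TC}_s(X)\ge sm+1$, and (1) gives equality. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** Put $m=n-3$ and $d=n-1$. Define
$$F:T^{n-1}\to\mathbb C,\qquad F(z)=\sum_{j=1}^{n-1}\ell_jz_j.$$
Let $\sigma$ be complex conjugation on $T^{n-1}$. Rotating each polygon so that $z_n=-1$ identifies $\overline M(\ell)$ with $F^{-1}(\ell_n)/\sigma$. We apply Theorem 5 to the compact $\sigma$-invariant set
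$$W=F^{-1}\big([\ell_n,\infty)\big),$$
where $[\ell_n,\infty)$ is a ray in the real axis. The map $f:W\to T^{n-1}$ is the inclusion.

*$W$ is a smooth $(m+1)$-manifold with boundary $F^{-1}(\ell_n)$.* Let $Z=F^{-1}((0,\infty))$. For $z\in Z$,
$$\frac{d}{dt}\Big|_{t=0}\operatorname{Im}F\big(e^{\sqrt{-1}\,t}z\big)=F(z)>0.$$
So $Z$ is a smooth hypersurface in $T^{n-1}$, of dimension $n-2=m+1$.

Now suppose $F(z)=\ell_n$. The image of $dF_z$ is the real span of the numbers $\sqrt{-1}\,z_j$. If this span were not $\mathbb C$, all the $z_j$ would lie on one real line through $0$. That line would contain $F(z)=\ell_n$, so every $z_j$ would be $\pm1$. This contradicts genericity. Hence $dF_z$ is surjective, and $\ell_n$ is a regular value of $F|_Z:Z\to(0,\infty)$. This proves the assertion, and $\partial W/\sigma=\overline M(\ell)$.

*The fixed set.* A point $z_S$ lies in $W$ exactly when
$$\sum_{j\in[n-1]\setminus S}\ell_j-\sum_{j\in S}\ell_j\ \ge\ \ell_n.$$
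Genericity excludes equality. So the fixed points of $\sigma$ in $W$ are the $z_S$ with $S\in\mathcal K(\ell)$, and none lies on $\partial W$.

*Hypothesis 1.* Since $\{1,n\}$ is short, both $\emptyset$ and $\{1\}$ belong to $\mathcal K(\ell)$.

*Hypothesis 2.* Suppose $S\in\mathcal K(\ell)$ and $|S|\ge n-3$. Then $[n-1]\setminus S$ is long and has at most two elements. Its total length is at most $\ell_{n-2}+\ell_{n-1}$. So $\{n-2,n-1\}$ is long, contrary to assumption. Hence $|S|\le n-4=m-1$.

Theorem 5 gives $\mathrm{TC}_s(\overline M(\ell))=s(n-3)+1$. ∎

**Proof of Corollary B.** The length vector is generic because $n-r$ is not an odd integer. After the lengths are sorted, the set $\{1,n\}$ has total length $1+r$ and its complement has total length $n-2$. So it is short, since $r<n-3$. The set $\{n-2,n-1\}$ has total length $2$ and its complement has total length $n-3+r$. So it is short, since $n\ge5$. Theorem A applies. If $2<2k<n$, then $n\ge5$ and $0<n-2k\le n-4$, which gives the last assertion. ∎

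**Proof of Theorem C.** Let $W=T^d\times D^{m-d+1}$ with $\sigma(z,y)=(\bar z,-y)$, and let $f$ be the projection to $T^d$. The boundary $T^d\times S^{m-d}$ is connected. The fixed points are the $(z_S,0)$ for all $S\subset[d]$. Since $1\le d\le m-1$, both hypotheses of Theorem 5 hold. The case $d=m-1$ is $K_m$. ∎

**Remark.** For $\overline M_{n,n-2k}$, the family $\mathcal K(\ell)$ consists of the subsets of $[n-1]$ of size less than $k$. Formula (2) then gives
$$\langle R^{n-3-|S|}V_S,[\overline M_{n,n-2k}]\rangle=\sum_{j=0}^{k-1-|S|}\binom{n-1-|S|}{j}\equiv\binom{n-2-|S|}{k-1-|S|}\pmod 2.$$
This agrees with the formula of Kamiyama and Kimoto [KK] on which the computations of [D1] rest.

## 6. On an upper bound asserted for Klein bottles

Theorem 3.1 of [DS] asserts that $\mathrm{TC}(K_{2k})\le3k+2$ and $\mathrm{TC}(K_{2k+1})\le3k+3$, and deduces that $\mathrm{TC}(K_3)=6$. In dimensions $m\ge3$, this conflicts with Theorem C.

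Those bounds are derived from an inequality $\mathrm{TC}(K_m)\le N+2$. Here $N$ is the number of sets in an open cover of $T^{m-1}\times T^{m-1}$ whose members admit motion planners and are invariant under conjugation of each factor separately. The next lemma shows that covers of the required size do not exist.

**Lemma 6.** *Suppose $T^d\times T^d$ is covered by $N$ open sets, each invariant under $(z,w)\mapsto(z,\bar w)$ and each admitting a section of the path fibration. Then $N\ge2d+1$.*

*Proof.* Let $U$ be one of the sets, with projections $p_1,p_2:U\to T^d$. The section gives $p_1\simeq p_2$. Precomposing with $(z,w)\mapsto(z,\bar w)$ gives $p_1\simeq\bar p_2$. Hence $p_1^*c=p_2^*c=-p_2^*c$ for every $c\in H^1(T^d;\mathbb Q)$. It follows that all of $H^1(T^{2d};\mathbb Q)$ restricts to zero on $U$. Every product of $N$ such classes is therefore zero on $T^{2d}$, which forces $N>2d$. ∎

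With $d=m-1$ we get $N+2\ge2m+1$. So that inequality cannot give an upper bound below $2m+1$, in agreement with Theorem C.

## References

[AG] J. Aguilar-Guzmán and J. González, *Sequential motion planning in connected sums of real projective spaces*, arXiv:1903.02128.

[CV1] D. C. Cohen and L. Vandembroucq, *Topological complexity of the Klein bottle*, J. Appl. Comput. Topol. 1 (2017); arXiv:1612.03133.

[CV2] D. C. Cohen and L. Vandembroucq, *Motion planning in connected sums of real projective spaces*, arXiv:1807.09947.

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[DDS] S. Datta, N. Daundkar and A. Sarkar, *Higher topological complexity of planar polygon spaces having small genetic codes*, preprint.

[DS] N. Daundkar and S. Sarkar, *LS-category and topological complexity of several families of fibre bundles*, arXiv:2302.00468.

[D1] D. M. Davis, *Topological complexity of some planar polygon spaces*, arXiv:1504.00848.

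[D2] D. M. Davis, *Topological complexity of planar polygon spaces with small genetic code*, Forum Math. 29 (2017), 313–328.

[D3] D. M. Davis, *Topological complexity (within 1) of the space of isometry classes of planar $n$-gons for sufficiently large $n$*, JP J. Geom. Topol. 20 (2017), 1–26; arXiv:1608.08551.

[D4] D. M. Davis, *$n$-dimensional Klein bottles*, arXiv:1706.03704.

[DR] D. M. Davis and D. Recio-Mitter, *The geodesic complexity of $n$-dimensional Klein bottles*, arXiv:1912.07411.

[Dr1] A. Dranishnikov, *The topological complexity and the homotopy cofiber of the diagonal map for non-orientable surfaces*, Proc. Amer. Math. Soc. 144 (2016).

[Dr2] A. Dranishnikov, *On topological complexity of hyperbolic groups*, Proc. Amer. Math. Soc. 148 (2020).

[F] M. Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. 29 (2003), 211–221.

[FG] M. Farber and M. Grant, *Robot motion planning, weights of cohomology classes, and cohomology operations*, Proc. Amer. Math. Soc. 136 (2008).

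[FGLO] M. Farber, M. Grant, G. Lupton and J. Oprea, *Bredon cohomology and robot motion planning*, Algebr. Geom. Topol. 19 (2019).

[FM] M. Farber and S. Mescher, *On the topological complexity of aspherical spaces*, arXiv:1708.06732.

[FS] M. Farber and D. Schütz, *Homology of planar polygon spaces*, Geom. Dedicata 125 (2007), 75–92.

[FTY] M. Farber, S. Tabachnikov and S. Yuzvinsky, *Topological robotics: motion planning in projective spaces*, Int. Math. Res. Not. 2003, no. 34, 1853–1870.

[H] J.-C. Hausmann, *Geometric descriptions of polygon and chain spaces*, Contemp. Math. 438 (2007), 47–57.

[HK] J.-C. Hausmann and A. Knutson, *The cohomology ring of polygon spaces*, Ann. Inst. Fourier 48 (1998), 281–321.

[KK] Y. Kamiyama and K. Kimoto, *The height of a class in the cohomology ring of polygon spaces*, Int. J. Math. Math. Sci. (2013).

[L] K. Li, *On the topological complexity of toral relatively hyperbolic groups*, arXiv:2102.13511.

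[M] Y. Minowa, *On the topological complexity of non-simply connected spaces*, arXiv:2603.09407.

[R] Yu. B. Rudyak, *On higher analogs of topological complexity*, Topology Appl. 157 (2010), 916–920.

[S] A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966), 49–140.
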